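\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\m}{\Lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cok}{\operatorname{Coker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\pd}{\operatorname{proj.dim}}
\newcommand{\id}{\operatorname{inj.dim}}
\newcommand{\gl}{\operatorname{gl.dim}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\pf}{\noindent{\bf Proof.} \ }
\newcommand{\s}{\hfill$\blacksquare$\vskip10pt}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
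\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Monic representations and oriented cycles]
{Monic representations, oriented cycles \\ and Gorenstein-projective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a finite-dimensional algebra and $A$ a noetherian algebra over a field. If $B$ has finite global dimension, the Gorenstein-projective $A\otimes B$-modules are known to be the monic representations of $B$ over $A$ with Gorenstein-projective cokernels. For syzygy-finite $B$ we prove that this description holds for all $A$ if and only if $B$ has no periodic module on either side; one four-dimensional algebra $A$ detects every failure. For a monomial algebra on an arbitrary finite quiver, the condition says that every oriented cycle in two explicit finite quivers has an exit. As applications, we give exact criteria for a fixed pair of syzygy-finite algebras and, for infinitely generated modules, for any pair of finite-dimensional algebras.

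\vskip5pt

{\it Key words and phrases. \ monic representations, \ Gorenstein-projective modules, \ monomial algebras, \ periodic modules}
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $R$ be a left and right noetherian ring. An acyclic complex $T$ of finitely generated projective $R$-modules is {\it totally acyclic} if $T^*=\Hom_R(T,R)$ is acyclic too. The cycles of such complexes are the {\it Gorenstein-projective modules} (\cite{AB}, \cite{EJ}), and we write $\GP(R)$ for their category. It is closed under extensions and direct summands (\cite{Hol}), and $(-)^*$ is a duality between $\GP(R)$ and $\GP(R^{\rm op})$. An acyclic complex of finitely generated projective modules is totally acyclic exactly when all its cycles lie in $\GP(R)$. If $\GP(R)$ contains only projective modules, $R$ is called {\it CM-free}.

\vskip10pt

Over a tensor product $\m=A\otimes_kB$ these modules are tied to generalizations of the submodule categories of \cite{RS}. Luo and Zhang \cite{LZ1} proved that for a finite-dimensional algebra $A$ and $B=kQ$ with $Q$ acyclic, $\GP(\m)$ consists of the monic representations satisfying a condition $(G)$. In the notation of Section 2,
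\begin{equation}\label{star}
\GP(\m)=\Mon(B,\GP(A)).
\end{equation}
They extended this to acyclic quivers with monomial relations in \cite{LZ2}. Shen \cite{Sh} and Hu, Luo, Xiong and Zhou \cite{HLXZ} obtained \eqref{star} when $\gl B<\infty$. By Theorem A of \cite{HLXZ}, if $A$ or $B$ is Gorenstein, then \eqref{star} holds if and only if $B$ is CM-free. Kvamme \cite{K} constructed a subcategory of $\GP(\m)$ for arbitrary $B$, gave sufficient conditions for it to be all of $\GP(\m)$, and showed that it can be smaller (\cite{K}, Theorems 1.3, 1.4, 1.6 and Example 3.27). These results do not say which non-Gorenstein algebras $B$ satisfy \eqref{star} for all $A$, even when $B$ is monomial.

\vskip10pt

The main result, Theorem \ref{main}, answers this for every syzygy-finite algebra $B$: the equality \eqref{star} holds for all noetherian $A$ if and only if $B$ has no periodic left or right module. For a monomial algebra this is a finite combinatorial condition, and the quiver may have oriented cycles. It is satisfied by many algebras of infinite global dimension, such as $k\langle x_1,\dots,x_r\rangle/(x_1,\dots,x_r)^n$ with $r,n\ge2$, and it is strictly stronger than being CM-free. If periodic modules are absent on one side only, we still determine $\GP(\m)$ (Theorem \ref{oneside}). As applications, we decide \eqref{star} for each pair of syzygy-finite algebras (Theorem \ref{pair}), decide its analogue for infinitely generated modules for each pair of finite-dimensional algebras (Theorem \ref{large}), and extend a theorem of Gao, Zhang and Zhu \cite{GZZ} on weakly Gorenstein algebras (Theorem \ref{weak}).

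\vskip10pt

The proof has two parts. Necessity comes from tensoring two periodic complexes so that one factor supplies acyclicity and the other supplies acyclicity of the dual (Theorem \ref{tensor}). Sufficiency comes from playing the growth of Betti numbers over $B$ against the noetherian property of $A$ (Lemma \ref{key}). Some ingredients are borrowed. Lemma \ref{suff} is a case of Kvamme's inclusion, and Lemma \ref{growth}(2) is due to Barrios and Mata \cite{BM}; for finite-dimensional $A$, Theorem \ref{oneside}(1) can also be obtained by combining \cite{BM} with Theorem 1.4 of \cite{K}. We claim no novelty for the test algebra $A_0$ of 3.3, which we recall from Kvamme's example. For finitely generated modules and $B$ not syzygy-finite, we obtain only the necessity of our condition.

\section{\bf Monic representations of a bound quiver over an algebra}

Throughout, $k$ is a field, $\otimes=\otimes_k$ and $D=\Hom_k(-,k)$. We fix a finite-dimensional $k$-algebra $B\ne0$ with radical $J$ and a left and right noetherian $k$-algebra $A\ne0$, and put $\m=A\otimes B$. Modules are left modules unless we say otherwise. They are finitely generated, except that {\it large} means ``not necessarily finitely generated''. Note that a $\m$-module is in general a large $B$-module. The cycles of a complex are $Z^i=\Ker d^i$.

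\subsection{} We use the homological definition of \cite{HLXZ}.

\begin{defn}
A $\m$-module $X$ is {\it monic} if it is projective as a $B$-module, or equivalently, if $\Tor_1^B(B/J,X)=0$. We denote by $\Mon(B,\GP(A))$ the category of monic modules $X$ satisfying

\vskip5pt

$(G)$ \ $X/JX\in\GP(A)$.
\end{defn}

If $X$ is monic then $-\otimes_BX$ is exact, and each simple right $B$-module is a summand of $B/J$. So induction on length gives, for $X\in\Mon(B,\GP(A))$,
\begin{equation}\label{allV}
V\otimes_BX\in\GP(A)\quad\mbox{for every finite-dimensional right $B$-module } V.
\end{equation}

\subsection{} Let $B=kQ/I$ be {\it monomial}: $Q$ is any finite quiver, and $I$ is an admissible ideal generated by paths. A path $p$ runs from $s(p)$ to $t(p)$, and paths are composed from right to left. Let $\mathcal P_+$ be the finite set of paths of positive length which are not in $I$. As in \cite{CSZ}, for $p\in\mathcal P_+$ let $\mathcal L(p)$ consist of the $q\in\mathcal P_+$ such that $s(q)=t(p)$, $qp\in I$, and $q'p\notin I$ for each proper initial subpath $q'$ of $q$. Define $\mathcal R(p)$ symmetrically, using $pq\in I$. Comparing bases of paths gives exact sequences
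\begin{equation}\label{paths}
0\to\bigoplus_{q\in\mathcal L(p)}Bq\to Be_{t(p)}\to Bp\to0,\qquad
0\to\bigoplus_{q\in\mathcal R(p)}qB\to e_{s(p)}B\to pB\to0,
\end{equation}
in which the surjections are projective covers.

A $\m$-module $X$ is a representation of $(Q,I)$ over $A$, with branches $X_i=e_iX$ and $A$-maps $X_p:X_{s(p)}\to X_{t(p)}$.

\begin{lem}\label{explicit}
Let $B$ be monomial. A $\m$-module $X$ is monic if and only if

$(m1)$ \ $\Ker X_\alpha=\sum_{q\in\mathcal R(\alpha)}\Ima X_q$ for each arrow $\alpha$; and

$(m2)$ \ the sum $\sum_{t(\alpha)=i}\Ima X_\alpha$ is direct for each vertex $i$.

\noindent Condition $(G)$ says that $X_i/\sum_{t(\alpha)=i}\Ima X_\alpha\in\GP(A)$ for each $i$.
\end{lem}

\pf We have $e_iJ=\bigoplus_{t(\alpha)=i}\alpha B$, and by \eqref{paths} $\alpha B\otimes_BX\cong X_{s(\alpha)}/\sum_{q\in\mathcal R(\alpha)}\Ima X_q$. Hence $\Tor_1^B(e_iB/e_iJ,X)$ and $e_i(X/JX)$ are the kernel and the cokernel of
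$$(X_\alpha):\ \bigoplus_{t(\alpha)=i}\Big(X_{s(\alpha)}\Big/\sum_{q\in\mathcal R(\alpha)}\Ima X_q\Big)\longrightarrow X_i.$$
The assertions follow. \s

For acyclic $Q$ these are the conditions of \cite{LZ1} and \cite{LZ2}. The further requirement $X_i\in\GP(A)$ in \cite{LZ1} is automatic by \eqref{allV}.

\subsection{} For a $B$-module $M$, let $\Omega M$ be the kernel of a projective cover, and put
$$\beta_n(M)=\dim_k\Tor_n^B(B/J,M)=\dim_k\Omega^nM/J\Omega^nM.$$
We call $M$ {\it periodic} if $M\ne0$ and $\Omega^nM\cong M$ for some $n\ge1$. The algebra $B$ is {\it left syzygy-finite} if there are $d\ge0$ and a module $N$ such that $\Omega^dM\in\add N$ for all $M$. It is {\it syzygy-finite} if both $B$ and $B^{\rm op}$ are left syzygy-finite.

Algebras of finite global dimension and representation-finite algebras are syzygy-finite. So are monomial algebras: over them every second syzygy is a direct sum of modules $Bp$ with $p$ a path (\cite{ZH}, Theorem I).

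\begin{lem}\label{growth}
Let $B$ be left syzygy-finite.

$(1)$ \ For each $B$-module $M$, either $\beta_n(M)\to\infty$, or $\Omega^nM$ is zero or periodic for all sufficiently large $n$.

$(2)$ \ Each cycle of an acyclic complex of finitely generated projective $B$-modules is the direct sum of a projective module and a module which is zero or periodic.
\end{lem}

\pf $(1)$ If $\beta_n(M)$ does not tend to infinity, then infinitely many $\Omega^nM$ have bounded dimension. Only finitely many isomorphism classes in $\add N$ satisfy a given bound. So $\Omega^nM\cong\Omega^{n'}M$ for some $n<n'$, and the second alternative holds.

$(2)$ For all $i$ and $n\ge 0$, the cycle $Z^i$ is the direct sum of $\Omega^nZ^{i+n}$ and a projective module. Thus all cycles lie in $\add(N\oplus B)$. Let $N_1,\dots,N_r$ be the indecomposable modules of this category, and fix $i$. By $(1)$ there is $n$ such that, for each $j$, either $\beta_{n+1}(N_j)>\beta_1(Z^i)$, or $\Omega^nN_j$ is zero or periodic. Since $\beta_{n+1}(Z^{i+n})=\beta_1(Z^i)$, no $N_j$ of the first kind is a summand of $Z^{i+n}$. Hence $\Omega^nZ^{i+n}$ is zero or periodic. \s

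\subsection{} For monomial algebras the growth of syzygies is found by counting paths in a finite quiver (compare \cite{How}). Form the quiver $\widetilde\Gamma_l$ with vertex set $\mathcal P_+$ and one arrow $p\to q$ for each $q\in\mathcal L(p)$. Let $\Gamma_l$ be its full subquiver on the vertices from which some oriented cycle can be reached. Define $\Gamma_r$ in the same way from the sets $\mathcal R(p)$. Borrowing a term from graph algebras, we say that an oriented cycle of $\Gamma_l$ {\it has an exit} if at least two arrows of $\Gamma_l$ start at one of its vertices; likewise for $\Gamma_r$.

\begin{prop}\label{exit}
A monomial algebra $B$ has no periodic left (resp. right) module if and only if every oriented cycle of $\Gamma_l$ (resp. $\Gamma_r$) has an exit.
\end{prop}

\pf By symmetry we treat left modules. By \eqref{paths}, $\Omega^n(Bp)$ is a direct sum of modules $Bq$, one for each path of length $n$ from $p$ to $q$ in $\widetilde\Gamma_l$. So the vertices of $\Gamma_l$ are exactly the $p$ with $\pd Bp=\infty$.

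Suppose that $p$ lies on a cycle of length $n$ without exit. Then $\Omega^n(Bp)\cong Bp\oplus M$ with $\pd M<\infty$. Hence $\Omega^{cn}(Bp)\cong Bp\oplus\bigoplus_{0\le j<c}\Omega^{jn}M$. For large $c$ this module is independent of $c$, so it is periodic.

Conversely, a periodic module is a second syzygy of infinite projective dimension, so it has a summand $Bp$ with $p$ in $\Gamma_l$. Its syzygies have bounded dimension. Therefore the number $w_n$ of paths of length $n$ in $\Gamma_l$ starting at $p$ is bounded. As $\Gamma_l$ has no sinks, $w_n$ is non-decreasing, hence eventually constant. Thus exactly one arrow starts at the end of each sufficiently long path from $p$. Following these arrows we reach a cycle without exit. \s

\section{\bf Complexes over tensor products}

\subsection{} Put $\nu X=DB\otimes_BX$. Recall that $\nu$ is an equivalence from large projective $B$-modules to large injective $B$-modules, with quasi-inverse $\Hom_B(DB,-)$. For a finite-dimensional right $B$-module $V$ and an $A$-module $F$ we have $F\otimes DV\cong\Hom_k(V,F)$. Hence there is an isomorphism, natural in all variables,
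\begin{equation}\label{adj}
\Hom_\m(X,F\otimes DV)\cong\Hom_A(V\otimes_BX,F).
\end{equation}
If $T$ is a complex of projective $\m$-modules, then $V\otimes_BT$ is a complex of projective $A$-modules. If the terms of $T$ are finitely generated, \eqref{adj} gives
\begin{equation}\label{dual}
T^*\otimes_BDV\cong\Hom_A(V\otimes_BT,A).
\end{equation}

For large modules, total acyclicity of $T$ means that $T$ and $\Hom(T,P)$ are acyclic for all large projective $P$. When $A$ is finite-dimensional, Lemma \ref{suff} and parts $(1)$, $(2)$ of Lemma \ref{top} hold for large modules with the same proofs.

\begin{lem}[see \cite{K}]\label{suff}
If $X$ is monic and $\nu X\in\GP(A)$, then $X\in\GP(\m)$. In particular $\Mon(B,\GP(A))\subseteq\GP(\m)$.
\end{lem}

\pf Let $\mathcal X$ be the class of such modules, and let $X\in\mathcal X$. A projective resolution of $X$ splits over $B$, so $\nu$ takes it to an $A$-projective resolution of $\nu X$. By \eqref{adj}, $\Ext^i_\m(X,F\otimes B)\cong\Ext^i_A(\nu X,F)=0$ for $i\ge1$ and $F$ projective. It therefore suffices to embed $X$ in a projective module with cokernel in $\mathcal X$: iterating, and splicing with a projective resolution of $X$, then gives a totally acyclic complex.

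Choose an injective $A$-map $g:\nu X\to F$ with $F$ projective and $\cok g\in\GP(A)$. Let $f:X\to F\otimes B$ correspond to $g$ under \eqref{adj}. Then $g=(1\otimes\varepsilon)\circ\nu f$, where $\varepsilon:DB\to k$ is evaluation at $1$. So $\nu f$ is injective, and there is an exact sequence
$$0\longrightarrow F\otimes\Ker\varepsilon\longrightarrow\cok\nu f\longrightarrow\cok g\longrightarrow0.$$
Thus $\nu\cok f\cong\cok\nu f\in\GP(A)$. Since $\nu X$ is an injective $B$-module, $\nu f$ splits over $B$. By the equivalence above, $f$ is a split monomorphism over $B$. Hence $\cok f$ is monic, and $\cok f\in\mathcal X$. The last assertion follows from \eqref{allV}. \s

\begin{lem}\label{top}
Let $T$ be an acyclic complex of projective $\m$-modules.

$(1)$ \ All cycles of $T$ are monic if and only if $T/JT$ is acyclic. In this case $V\otimes_BT$ is acyclic with cycles $V\otimes_BZ^i$, for every right $B$-module $V$.

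$(2)$ \ All cycles of $T$ lie in $\Mon(B,\GP(A))$ if and only if $T/JT$ is totally acyclic over $A$.

$(3)$ \ If $T$ has finitely generated terms, is totally acyclic, and all cycles of $T$ and of $T^*$ are monic, then all cycles of $T$ lie in $\Mon(B,\GP(A))$.
\end{lem}

\pf We have $H^i(T/JT)\cong\Tor_1^B(B/J,Z^{i+2})$, and if all cycles are monic then $T$ splits over $B$. This proves $(1)$. Part $(2)$ follows, because the cycles of $T/JT$ are then the modules $Z^i/JZ^i$. In $(3)$, both $T/JT$ and $T^*\otimes_BD(B/J)$ are acyclic by $(1)$. So $T/JT$ is totally acyclic by \eqref{dual}. \s

\subsection{} Let $R$ be a finite-dimensional algebra. Call a complex $P$ of large projective $R$-modules {\it dually acyclic} if $DR\otimes_RP$ is acyclic, or equivalently, if $\Hom_R(P,R)\cong D(DR\otimes_RP)$ is acyclic. Every large projective module is a summand of a product of copies of $R$. So $P$ is totally acyclic if and only if it is acyclic and dually acyclic. We call $P$ {\it periodic} if its terms are finitely generated and, for some $n\ge1$, $P^{i+n}=P^i$ and $d^{i+n}=d^i$ for all $i$.

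\begin{thm}\label{tensor}
Let $A$ be finite-dimensional. Let $P$ and $C$ be complexes of large projective modules over $A$ and $B$, respectively, one of them acyclic and the other dually acyclic. Then there is a totally acyclic complex $T$ over $\m$ such that, for all right modules $U_A$ and $V_B$,
\begin{equation}\label{kun}
(U\otimes V)\otimes_\m T\mbox{ is acyclic}\iff U\otimes_AP\mbox{ or }V\otimes_BC\mbox{ is acyclic}.
\end{equation}
If $P$ and $C$ are periodic, then $T$ can be chosen with finitely generated terms.
\end{thm}

\pf In general, take the direct sum total complex $T=P\otimes C$. In the periodic case, choose a common even period $n$, regard $P$ and $C$ as graded by $\mathbb Z/n$, and put
$$T^i=\bigoplus_{r\in\mathbb Z/n}P^r\otimes C^{i-r},\qquad d(u\otimes v)=du\otimes v+(-1)^ru\otimes dv\quad(u\in P^r).$$
The sign is well defined since $n$ is even, and each $T^i$ is finitely generated projective.

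In both cases $(U\otimes V)\otimes_\m T\cong(U\otimes_AP)\otimes(V\otimes_BC)$. A complex of vector spaces, graded by $\mathbb Z$ or by $\mathbb Z/n$, is the direct sum of its cohomology and a contractible complex. So the total cohomology of this tensor product is $H(U\otimes_AP)\otimes H(V\otimes_BC)$, which proves \eqref{kun}. Taking $(U,V)=(A,B)$ shows that $T$ is acyclic. Taking $(U,V)=(DA,DB)$ shows that $T$ is dually acyclic. \s

Periodic complexes arise from periodic modules as follows.

\begin{lem}\label{splice}
Let $M$ be a periodic left (resp. right) $R$-module. Then there is a periodic complex $C$ of projective left $R$-modules which is acyclic (resp. dually acyclic), such that $(R/\rad R)\otimes_RC$ is not acyclic, and which is totally acyclic if and only if $M$ is Gorenstein-projective.
\end{lem}

\pf Splice copies of one period of the minimal projective resolution of $M$. The resulting acyclic complex is non-zero, its differentials vanish modulo the radical, and its cycles are the syzygies of $M$. Take this complex if $M$ is a left module, and its $R$-dual if $M$ is a right module. \s

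\begin{cor}\label{fail}
Let $A$ be finite-dimensional.

$(1)$ \ If $B$ has a periodic left module, and $A$ has a periodic complex $P$ which is dually acyclic but not acyclic, then some module in $\GP(\m)$ is not monic.

$(2)$ \ If $B$ has a periodic right module, and $A$ has a periodic complex $P$ which is acyclic but not dually acyclic, then $\GP(\m)\ne\Mon(B,\GP(A))$.
\end{cor}

\pf Take $C$ over $B$ from Lemma \ref{splice}, and $T$ from Theorem \ref{tensor}. In case $(1)$, \eqref{kun} with $(U,V)=(A,B/J)$ shows that $T/JT$ is not acyclic. In case $(2)$, \eqref{kun} with $(U,V)=(DA,B/J)$ shows that $T/JT$ is not dually acyclic over $A$. Now apply Lemma \ref{top}. \s

\subsection{} Let $A_0$ be given by the quiver with vertices $1,2$, an arrow $a:2\to1$ and a loop $x$ at $1$, with relations $x^2=xa=0$. It has basis $e_1,e_2,x,a$. Put $z=x+a$, so that $z^2=0$. Right multiplication defines two periodic complexes
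$$P_+:\ \cdots\longrightarrow A_0e_1\stackrel{x}\longrightarrow A_0e_1\longrightarrow\cdots,\qquad
P_-:\ \cdots\longrightarrow A_0\stackrel{z}\longrightarrow A_0\longrightarrow\cdots.$$
An endomorphism of square zero gives an acyclic complex exactly when its rank is half the dimension. The element $x$ has rank $1$ both on the two-dimensional space $A_0e_1$ and on the three-dimensional space $e_1A_0$. So $P_+$ is acyclic but not dually acyclic. Since $A_0z=kz$ and $zA_0=kx\oplus ka$, the complex $P_-$ is dually acyclic but not acyclic. Thus $A_0$ satisfies the hypotheses on $A$ in both parts of Corollary \ref{fail}.

\section{\bf Main result}

\subsection{} We can now state the precise range of validity of \eqref{star}. Neither algebra is required to be Gorenstein.

\begin{thm}\label{main}
Let $B$ be a syzygy-finite finite-dimensional $k$-algebra. The following are equivalent:

\vskip5pt

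$(i)$ \ For every noetherian $k$-algebra $A$, an $A\otimes B$-module is Gorenstein-projective if and only if it is monic and satisfies $(G)$;

\vskip5pt

$(ii)$ \ $\GP(A_0\otimes B)=\Mon(B,\GP(A_0))$;

\vskip5pt

$(iii)$ \ $B$ has no periodic left module and no periodic right module.

\vskip5pt

\noindent This applies to every monomial algebra $B=kQ/I$, with $Q$ any finite quiver, and then $(i)$--$(iii)$ are also equivalent to

\vskip5pt

$(iv)$ \ Every oriented cycle of $\Gamma_l$ and of $\Gamma_r$ has an exit.
\end{thm}

One half of $(iii)$ is enough for a description of $\GP(\m)$.

\begin{thm}\label{oneside}
Let $A$ be noetherian and $X$ a $\m$-module.

$(1)$ \ Suppose that $B$ is left syzygy-finite and has no periodic left module. Then $X\in\GP(\m)$ if and only if $X$ is monic and $\nu X\in\GP(A)$.

$(2)$ \ Suppose that $B^{\rm op}$ is left syzygy-finite and $B$ has no periodic right module. Then $X\in\GP(\m)$ if and only if $X\in\GP(A)$ and $\Hom_A(X,A)$ is an injective right $B$-module.
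\end{thm}

\begin{exm}\label{ex}
$(i)$ \ If $Q$ is acyclic, then $\Gamma_l$ and $\Gamma_r$ are empty, and Lemma \ref{explicit} recovers the main theorems of \cite{LZ1} and \cite{LZ2}. Every algebra of finite global dimension satisfies $(iii)$.

\vskip5pt

$(ii)$ \ Let $Q$ be strongly connected, with at least one arrow, and not a single oriented cycle. Let $I$ be generated by all paths of length $n\ge2$. If $p$ has length $l$, then $\mathcal L(p)$ consists of all paths of length $n-l$ starting at $t(p)$. So $\Gamma_l=\widetilde\Gamma_l$, and $\gl B=\infty$. A cycle without exit through $p$ would mean that only one infinite path of $Q$ starts at $t(p)$, which is false. The same holds on the right. Hence \eqref{star} holds for every noetherian $A$.

For instance, let $B=k[x,y]/(x,y)^2$. Then $X\in\GP(\m)$ if and only if
$$xX\cap yX=0,\qquad\Ker X_x=\Ker X_y=xX+yX,\qquad X/(xX+yX)\in\GP(A).$$

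\vskip5pt

$(iii)$ \ Let $B$ have radical square zero, with one loop $y$ at a vertex $1$, one arrow $1\to2$, and two loops at $2$. Each $\mathcal L(p)$ has two elements, while $\mathcal R(y)=\{y\}$. So all Gorenstein-projective $\m$-modules are monic by Theorem \ref{oneside}(1), but for $A=A_0$ some of them violate $(G)$.

\vskip5pt

$(iv)$ \ A connected algebra with radical square zero is self-injective or CM-free (\cite{C}), so $B=A_0$ is CM-free. It has the periodic module $A_0x$. Thus condition $(iii)$ of Theorem \ref{main} cannot be weakened to CM-freeness.
\end{exm}

\subsection{} The main point is to show that the cycles of acyclic complexes over $\m$ are monic. They may have infinite dimension, so we replace dimension by length in a quotient category.

\begin{lem}\label{length}
Let $H\ne0$ be a finitely generated $A$-module. There is an integer $\ell$ with the following property: if $H$ has a finite filtration whose factors consist of $m_j$ copies of a module $U_j$, for $1\le j\le r$, then $0<m_j\le\ell$ for some $j$.
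\end{lem}

\pf By Zorn's lemma, choose a Serre subcategory $\mathcal S$ of $A$-mod which is maximal with $H\notin\mathcal S$. In $A\mbox{-mod}/\mathcal S$ the object $H$ is non-zero and noetherian, so it has a simple quotient. Hence the modules which have finite length in $A\mbox{-mod}/\mathcal S$ form a Serre subcategory strictly containing $\mathcal S$. By maximality it contains $H$. Let $\ell\ge1$ be the length of $H$ in the quotient category. In a filtration as above, some factor $U_j$ has positive length there, and additivity of length gives $0<m_j\le\ell$. \s

\begin{lem}\label{key}
Let $B$ be left syzygy-finite with no periodic left module. Then all cycles of an acyclic complex $T$ of finitely generated projective $\m$-modules are monic.
\end{lem}

\pf Choose $d$ and $N=N_1\oplus\cdots\oplus N_r$, with the $N_j$ indecomposable and pairwise non-isomorphic, such that $\add N$ contains $B$ and all $\Omega^dM$. Put $E=\End_B(N)$ and $\tau_n=\Tor_n^B(B/J,-)$. Then $\tau_n(N)$ is a left $E$-module. For each large $B$-module $Z$ there are natural maps
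$$\theta_n:\ \Hom_B(N,Z)\otimes_E\tau_n(N)\longrightarrow\tau_n(Z),\qquad f\otimes u\longmapsto\tau_n(f)(u).$$

\vskip5pt

We first prove the Claim: for each cycle $Z$ of $T$, the right $E$-module $\Hom_B(N,Z)$ is flat and all $\theta_n$ are bijective.

The class $\mathcal C$ of large $B$-modules with these properties contains $N$. It is closed under direct sums, direct summands and filtered colimits. In particular it contains all large projective modules. The functor $\Omega'M=\Ker(B\otimes M\to M)$ commutes with filtered colimits, and $(\Omega')^dM\in\add N$ for finite-dimensional $M$. So $(\Omega')^dM\in\mathcal C$ for every large $M$. By Schanuel's lemma, $Z^i$ and $(\Omega')^dZ^{i+d}$ become isomorphic after adding large projective $B$-modules. Thus $Z^i\in\mathcal C$, which proves the Claim.

\vskip5pt

Let $\epsilon_j\in E$ be the projection onto $N_j$. The algebra $E$ is basic, so its simple modules $S_1,\dots,S_r$ can be numbered so that $\epsilon_jS_j=S_j$. Since $\epsilon_j\tau_n(N)=\tau_n(N_j)$, the multiplicity of $S_j$ in $\tau_n(N)$ is
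$$m_{nj}=\beta_n(N_j)/\dim_kS_j.$$
There are no periodic modules. So by Lemma \ref{growth}(1), for each $j$ the sequence $(m_{nj})_n$ is eventually zero or tends to infinity.

Now fix $i$, and suppose that $H=\tau_1(Z^i)$ is non-zero. It is a cohomology module of $T/JT$, hence a finitely generated $A$-module. Take $\ell$ from Lemma \ref{length}, and choose $n\ge1$ such that each $m_{nj}$ is zero or greater than $\ell$. Put $Z=Z^{i+n-1}$. Dimension shifting and the Claim give isomorphisms
$$H\cong\tau_n(Z)\cong\Hom_B(N,Z)\otimes_E\tau_n(N).$$
They are $A$-linear by naturality, because $A$ acts by $B$-maps. By flatness, a composition series of $\tau_n(N)$ yields a filtration of $H$ by $A$-submodules, whose factors consist of $m_{nj}$ copies of $\Hom_B(N,Z)\otimes_ES_j$ for $1\le j\le r$. This contradicts Lemma \ref{length}. Hence $H=0$, that is, $Z^i$ is monic. \s

\subsection{} {\bf Proof of Theorem \ref{main}.} \ Clearly $(i)$ implies $(ii)$. By Corollary \ref{fail} and 3.3, $(ii)$ implies $(iii)$; this step does not use syzygy-finiteness.

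Assume $(iii)$, and let $T$ be a totally acyclic complex of finitely generated projective $\m$-modules. Lemma \ref{key} applies to $T$, and also to $T^*$ over $A^{\rm op}\otimes B^{\rm op}$. By Lemma \ref{top}(3) the cycles of $T$ lie in $\Mon(B,\GP(A))$. Together with Lemma \ref{suff} this proves $(i)$.

For monomial $B$, the equivalence of $(iii)$ and $(iv)$ is Proposition \ref{exit}. \s

\noindent{\bf Proof of Theorem \ref{oneside}.} \ $(1)$ The ``if'' part is Lemma \ref{suff}. Conversely, let $X$ be a cycle of a totally acyclic complex $T$. By Lemmas \ref{key} and \ref{top}(1), $X$ is monic, and $\nu T$ is acyclic with $\nu X$ as a cycle. By \eqref{adj}, $\Hom_A(\nu T,A)\cong T^*$ is acyclic. So $\nu X\in\GP(A)$.

$(2)$ For a right $\m$-module $Y$ write $\nu Y=Y\otimes_BDB$. By the right-hand version of \eqref{adj} and its naturality, $Y^*\cong\Hom_A(\nu Y,A)$ as $\m$-modules.

Let $X\in\GP(\m)$ and $Y=X^*$. By $(1)$ for the opposite algebras, $Y$ is monic and $\nu Y\in\GP(A^{\rm op})$. Hence $X\cong\Hom_A(\nu Y,A)$ lies in $\GP(A)$, and $\Hom_A(X,A)\cong\nu Y$ is injective over $B$.

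Conversely, suppose that $X\in\GP(A)$ and that $W=\Hom_A(X,A)$ is injective over $B$. The right $\m$-module $Y=\Hom_B(DB,W)$ is finitely generated, being an $A$-submodule of a finite direct sum of copies of $W$. It is monic, and $\nu Y\cong W\in\GP(A^{\rm op})$. By Lemma \ref{suff}, $Y$ is Gorenstein-projective, hence so is $Y^*\cong\Hom_A(W,A)\cong X$. \s

\section{\bf Applications}

In 5.1 and 5.2 the algebra $A$ is finite-dimensional.

\subsection{} For syzygy-finite algebras we can remove the Gorenstein hypothesis from Theorem A of \cite{HLXZ}. Part $(1)$ below also settles, for these algebras, when restriction to a factor preserves Gorenstein-projectivity, a question raised in Section 3 of \cite{Sh}.

\begin{thm}\label{pair}
Let $A$ and $B$ be syzygy-finite.

$(1)$ \ Every module in $\GP(\m)$ is Gorenstein-projective over $B$ if and only if all periodic left $B$-modules are Gorenstein-projective or all periodic right $A$-modules are Gorenstein-projective.

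$(2)$ \ $\GP(\m)=\Mon(B,\GP(A))$ if and only if $B$ is CM-free and both of the following hold:

\quad $(a)$ \ $B$ has no periodic left module, or all periodic right $A$-modules are Gorenstein-projective;

\quad $(b)$ \ $B$ has no periodic right module, or all periodic left $A$-modules are Gorenstein-projective.
\end{thm}

\pf $(1)$ The cycles of a totally acyclic complex $T$ over $\m$ are all Gorenstein-projective over $B$ if and only if $\nu T$ is acyclic.

Suppose that $\nu T$ is not acyclic for some such $T$. Then $T$ is an acyclic complex over $B$ which is not totally acyclic. Also $\Hom_A(\nu T,A)\cong T^*$ is an acyclic complex of projective right $A$-modules whose $A$-dual $\nu T$ is not acyclic. By Lemma \ref{growth}(2), there are a periodic left $B$-module and a periodic right $A$-module, neither of which is Gorenstein-projective.

Conversely, given two such modules, Lemma \ref{splice} provides periodic complexes $C$ over $B$ and $P$ over $A$, with $C$ acyclic but not dually acyclic, and $P$ dually acyclic but not acyclic. For the complex $T$ of Theorem \ref{tensor}, $\nu T\cong(A\otimes DB)\otimes_\m T$ is not acyclic by \eqref{kun}.

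$(2)$ Assume the equality. If $M\in\GP(B)$, then $A\otimes M\in\GP(\m)$ is monic, so $M$ is projective. Conditions $(a)$ and $(b)$ follow from Lemma \ref{splice} and Corollary \ref{fail}.

Conversely, assume that $B$ is CM-free and that $(a)$ and $(b)$ hold. Let $T$ be totally acyclic over $\m$. By $(1)$, for the given algebras and for their opposites, the cycles of $T$ and of $T^*$ are Gorenstein-projective over $B$, hence monic. Now apply Lemmas \ref{top}(3) and \ref{suff}. \s

\begin{cor}\label{cmfree}
Let $A$ and $B$ be syzygy-finite, with $(A/\rad A)\otimes(B/J)$ semisimple. Then $A\otimes B$ is CM-free if and only if $A$ and $B$ are CM-free and they do not have periodic modules on opposite sides.
\end{cor}

\pf A periodic module over a CM-free algebra is never Gorenstein-projective. So if $A$ is CM-free, the last condition is the conjunction of $(a)$ and $(b)$.

If $\m$ is CM-free, then so are $A$ and $B$, as one sees by inducing modules. Moreover \eqref{star} holds, since projective modules lie in $\Mon(B,\GP(A))$. Thus Theorem \ref{pair}(2) gives the necessity.

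Conversely, the conditions imply \eqref{star}. So for totally acyclic $T$ over $\m$, the complex $T/JT$ is totally acyclic over $A$, hence contractible over $A$. Then $(\m/\rad\m)\otimes_\m T\cong(A/\rad A)\otimes_A(T/JT)$ is acyclic, and the cycles of $T$ are projective. \s

\subsection{} For large modules no syzygy-finiteness is needed. Periodic complexes are replaced by the following ones; for the general theory behind their existence see \cite{IK}.

\begin{lem}\label{reduced}
Every finite-dimensional algebra $R$ has complexes $K_R$ and $K'_R$ of large projective modules such that, for each finite-dimensional right module $V$, the complex $V\otimes_RK_R$ is acyclic if and only if $\pd V<\infty$, and $V\otimes_RK'_R$ is acyclic if and only if $\id V<\infty$. In particular $K_R$ is acyclic and $K'_R$ is dually acyclic.
\end{lem}

\pf For a sequence $(M_n)_{n\ge0}$ of modules or complexes, put $\rho(M_n)=\prod_nM_n/\bigoplus_nM_n$. The functor $\rho$ is exact, and commutes with $V\otimes_R-$ because $V$ is finitely presented. It takes projective modules to flat, hence projective, modules: indeed $\rho(M_n)$ is the filtered colimit of the products $\prod_{n\ge c}M_n$.

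Let $P$ and $P'$ be minimal projective resolutions of $S=R/\rad R$ as a left and as a right module. Put $K_R=\rho(P[-n])$ and $K'_R=\rho((P')^*[n])$. Then
$$H^i(V\otimes_RK_R)\cong\rho\big(\Tor^R_{n-i}(V,S)\big),\qquad H^i(V\otimes_RK'_R)\cong\rho\big(\Ext_R^{n+i}(S,V)\big).$$
Since $\rho(M_n)=0$ if and only if almost all $M_n$ vanish, the lemma follows. \s

The sufficiency of the conditions in the next theorem is essentially contained in \cite{K}; the new assertion is that they are necessary.

\begin{thm}\label{large}
Let $A$ and $B$ be any finite-dimensional algebras.

$(1)$ \ Every large Gorenstein-projective $\m$-module is Gorenstein-projective over $B$ if and only if $\id{}_BB<\infty$ or $\id A_A<\infty$.

$(2)$ \ The large Gorenstein-projective $\m$-modules are exactly the large monic modules satisfying $(G)$ if and only if either $\gl B<\infty$, or $A$ is Gorenstein and all large Gorenstein-projective $B$-modules are projective.
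\end{thm}

\pf Let $T$ be totally acyclic over $\m$. The finite-dimensional right modules $W$ with $W\otimes_\m T$ acyclic include the projective and the injective modules, and have the two-out-of-three property for short exact sequences. So they include all $W$ of finite projective or finite injective dimension.

$(1)$ Under either condition, the right module $W=A\otimes DB$ is of this kind, so $\nu T$ is acyclic. Conversely, apply Theorem \ref{tensor} to $K'_A$ and $K_B$. If $\nu T$ is acyclic for the resulting $T$, then \eqref{kun} and Lemma \ref{reduced} give $\id A_A<\infty$ or $\pd(DB)_B<\infty$. The latter means $\id{}_BB<\infty$.

$(2)$ By Lemmas \ref{suff} and \ref{top}(2), the description is valid if and only if $T/JT$ is totally acyclic over $A$ for every $T$.

If $\gl B<\infty$, then $A\otimes(B/J)$ has finite projective dimension and $DA\otimes(B/J)$ has finite injective dimension. So $T/JT$ is totally acyclic. Under the other condition, the cycles of $T$ are monic by $(1)$, so $T/JT$ is acyclic. It is dually acyclic because $\pd(DA)_A<\infty$.

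Conversely, assume that the description is valid and $\gl B=\infty$. If $M$ is a large Gorenstein-projective $B$-module, then $A\otimes M$ is Gorenstein-projective, hence monic, so $M$ is projective. Neither $(B/J)\otimes_BK_B$ nor $(B/J)\otimes_BK'_B$ is acyclic. Applying \eqref{kun} to $K'_A$ and $K_B$ with $(U,V)=(A,B/J)$, we find that $K'_A$ is acyclic, so $\id A_A<\infty$. Applying it to $K_A$ and $K'_B$ with $(U,V)=(DA,B/J)$, we find that $\pd(DA)_A<\infty$. Thus $A$ is Gorenstein. \s

Thus finite generation is essential in Theorem \ref{main}. For example, let $A=B=k[x,y]/(x,y)^2$. This algebra has no periodic modules by Example \ref{ex}$(ii)$, so it is CM-free by Lemma \ref{growth}(2), and $\m$ is CM-free by Corollary \ref{cmfree}. Yet the totally acyclic complex $K'_A\otimes K_B$ is not contractible, by \eqref{kun} with $U=V=k$. So $\m$ has a large non-projective Gorenstein-projective module. The existence of CM-free algebras with such modules is due to Kimura, Mifune, Otake and Takahashi \cite{KMOT}.

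\subsection{} Following \cite{RZ}, a noetherian ring $R$ is {\it left weakly Gorenstein} if every $R$-module $M$ with $\Ext_R^i(M,R)=0$ for all $i\ge1$ is Gorenstein-projective. For finite-dimensional $A$ and $\gl B<\infty$, the next result is Theorem 1.2(1) of \cite{GZZ}.

\begin{thm}\label{weak}
Let $A$ be noetherian. Suppose that $B^{\rm op}$ is left syzygy-finite and $B$ has no periodic right module. Then $A\otimes B$ is left weakly Gorenstein if and only if $A$ is.
\end{thm}

\pf Assume that $A$ is left weakly Gorenstein and $\Ext^i_\m(X,\m)=0$ for $i\ge1$. Let $F_\bullet$ be a resolution of $X$ by finitely generated projective $\m$-modules. Splicing the exact sequence
$$0\longrightarrow X^*\longrightarrow F_0^*\longrightarrow F_1^*\longrightarrow\cdots$$
with a projective resolution of $X^*$ gives an acyclic complex of finitely generated projective right $\m$-modules. By Lemma \ref{key} its cycles are monic. So the displayed sequence stays exact under $-\otimes_BDB$. By \eqref{dual}, $F_\bullet^*\otimes_BDB\cong\Hom_A(F_\bullet,A)$. Hence $\Ext_A^i(X,A)=0$ for $i\ge1$, and $\Hom_A(X,A)\cong X^*\otimes_BDB$ is injective over $B$. Thus $X\in\GP(A)$, and $X\in\GP(\m)$ by Theorem \ref{oneside}(2).

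Conversely, assume that $\m$ is left weakly Gorenstein and $\Ext_A^i(M,A)=0$ for $i\ge1$. Then $\Ext^i_\m(M\otimes B,\m)\cong\Ext^i_A(M,\m)=0$ for $i\ge1$, so $M\otimes B\in\GP(\m)$. By Theorem \ref{oneside}(2), $M\otimes B\in\GP(A)$, and hence its summand $M$ lies in $\GP(A)$. \s

\begin{thebibliography}{KMOT}

\bibitem[AB]{AB} M. Auslander, M. Bridger, Stable module theory, Mem. Amer. Math. Soc. 94, 1969.

\bibitem[BM]{BM} M. Barrios, G. Mata, On algebras of $\Omega^n$-finite and $\Omega^\infty$-infinite representation type, arXiv:1911.02325.

\bibitem[C]{C} X. W. Chen, Algebras with radical square zero are either self-injective or CM-free, Proc. Amer. Math. Soc. 140(2012), 93-98.

\bibitem[CSZ]{CSZ} X. W. Chen, D. Shen, G. Zhou, The Gorenstein-projective modules over a monomial algebra, arXiv:1501.02978.

\bibitem[EJ]{EJ} E. E. Enochs, O. M. G. Jenda, Relative homological algebra, De Gruyter Exp. Math. 30, 2000.

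\bibitem[GZZ]{GZZ} N. Gao, P. Zhang, S. Zhu, Weakly Gorensteinness of tensor algebras and Morita algebras, arXiv:2512.16072.

\bibitem[HLXZ]{HLXZ} W. Hu, X. H. Luo, B. L. Xiong, G. Zhou, Gorenstein projective bimodules via monomorphism categories and filtration categories, J. Pure Appl. Algebra 223(2019); arXiv:1702.08669.

\bibitem[Hol]{Hol} H. Holm, Gorenstein homological dimensions, J. Pure Appl. Algebra 189(2004), 167-193.

\bibitem[How]{How} T. Howard, Representations of monomial algebras have poly-exponential complexities, arXiv:1011.3554.

\bibitem[IK]{IK} S. Iyengar, H. Krause, Acyclicity versus total acyclicity for complexes over noetherian rings, Doc. Math. 11(2006), 207-240.

\bibitem[K]{K} S. Kvamme, Gorenstein projective objects in functor categories, Nagoya Math. J. 240(2020); numbering as in arXiv:1801.05493.

\bibitem[KMOT]{KMOT} K. Kimura, Y. Mifune, Y. Otake, R. Takahashi, On strongly G-regular rings, arXiv:2608.08228.

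\bibitem[LZ1]{LZ1} X. H. Luo, P. Zhang, Monic representations and Gorenstein-projective modules, Pacific J. Math. 264(2013); arXiv:1110.6021.

\bibitem[LZ2]{LZ2} X. H. Luo, P. Zhang, Separated monic representations I: Gorenstein-projective modules, J. Algebra 479(2017); arXiv:1510.05124.

\bibitem[RS]{RS} C. M. Ringel, M. Schmidmeier, The Auslander-Reiten translation in submodule categories, Trans. Amer. Math. Soc. 360(2008), 691-716.

\bibitem[RZ]{RZ} C. M. Ringel, P. Zhang, Gorenstein-projective and semi-Gorenstein-projective modules, Algebra Number Theory 14(2020), 1-36.

\bibitem[Sh]{Sh} D. Shen, A description of Gorenstein projective modules over the tensor products of algebras, arXiv:1602.00116.

\bibitem[ZH]{ZH} B. Zimmermann-Huisgen, Predicting syzygies over monomial relations algebras, Manuscripta Math. 70(1991), 157-182.

\end{thebibliography}
\end{document}
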